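\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Li}{Li}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Counting perfect powers on twists of the Fermat cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The denominators of the multiples of a rational point on $u^3+v^3=d$ form an elliptic divisibility sequence. Reynolds proved that it contains finitely many perfect powers if its first term $w$ exceeds $1$. We show that, for fixed $w$ with neither $w$ nor $2w$ a perfect power, all of the sequences with $d \le D$ together contain only $O((\log D)^{50})$ perfect powers. With no condition on the first term, we show that any $N$ consecutive terms of a sequence include $O((\log N)^A)$ perfect powers, where $A$ is absolute, and that a term whose index is divisible by $3$ or $4$ is never a perfect power.
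\end{abstract}

\maketitle

\section{Introduction}

For a cube-free integer $d$, the twisted Fermat cubic
\[
C: u^3+v^3=d
\]
is an elliptic curve with identity $[1,-1,0]$. The sign of $d$ plays no role, and $C(\Q)$ is finite for $d=1,2$. So we take $d \ge 3$, in which case $C(\Q)$ is torsion-free. A non-zero point $Q \in C(\Q)$ has the form $(U/W,V/W)$, where $U,V,W$ are pairwise coprime, $W>0$ and $UV(U^2-V^2) \ne 0$. Call $W=W(Q)$ the denominator of $Q$. A non-zero point $P \in C(\Q)$ generates the elliptic divisibility sequence
\[
W_m=W(mP), \qquad m \ge 1.
\]
Primitive divisors and prime terms of $(W_m)$ are controlled by theorems which are uniform in $d$ and $P$ \cite{EIS, EPS}. Much less is known about perfect powers. Throughout, $l$ denotes a prime, and $1$ counts as an $l$th power for every $l$.

\subsection{Finiteness}
Everest, Reynolds and Stevens \cite{ERS} showed that an elliptic divisibility sequence has finitely many $l$th powers for each fixed $l$, and asked whether it has finitely many perfect powers. Reynolds \cite{Rey} proved this for $(W_m)$ when $W_1>1$. There are analogues for non-integral points on various Weierstrass equations, due to Reynolds \cite{Rey2}, Alfaraj \cite{Alf}, and Nowroozi and Siksek \cite{NS}. These theorems treat one sequence at a time, and they bound $l$ by means of newforms whose level depends on the curve. Our first result treats all of the twists together.

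Call $l$ \emph{exceptional} for an integer $w>1$ if $w$ is an $l$th power, or if $l \le 3$ and $2w$ is an $l$th power. Each $w$ has finitely many exceptional primes, and most have none.

\begin{thm} \label{twists}
For each integer $w>1$ there is a constant $c(w)$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item If $W_1=w$ and $W_m$ is an $l$th power then $l \le c(w)\log d$.
\item For $D \ge 3$ there are at most $c(w)(\log D)^{50}$ triples $(d,P,m)$ such that $d \le D$, $W_1=w$ and $W_m$ is an $l$th power for some non-exceptional $l$.
\item If $\gcd(w,6)>1$, or if $w$ has at least $50$ distinct prime factors, then the bounds in {\upshape (i)} and {\upshape (ii)} can both be replaced by $c(w)$.
\end{enumerate}
\end{thm}

Part (i), with finiteness for fixed $l$, recovers the theorem of Reynolds. To put (ii) in context, the number of pairs $(d,P)$ with $d \le D$ and $W_1=w$ has order of magnitude $D^{2/3}$. If $w$ has no exceptional prime then all but $O((\log D)^{50})$ of these sequences contain no perfect power at all. The definition of an exceptional prime allows for powers among the first two terms. For instance, $P=(5/2,3/2)$ on $u^3+v^3=19$ has $W_2=14^2$.

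The finiteness theorems for variable $l$ cited above all exclude integral generators. When $W_1=1$, applying \cite{Rey} to the multiples of $P$ shows only that the indices of the perfect powers have density zero. The elliptic sieve, which Bhakta \cite{Bha} has applied to products of terms, saves less than any power of the number of terms considered. Our second result needs no hypothesis on $W_1$.

\begin{thm} \label{sparse}
There is an absolute constant $A$ with the following property. Let $P \in C(\Q)$ be non-zero. Then there is a constant $c(P)$ such that, for every $Q \in C(\Q)$ and $N \ge 2$, at most
\[
c(P)(\log N)^A
\]
of the points $Q+P, Q+2P, \ldots, Q+NP$ have a perfect power as denominator. In particular, this bounds the number of perfect powers among any $N$ consecutive terms of $(W_m)$.
\end{thm}

\begin{cor} \label{group}
If $C(\Q)$ has rank $r \ge 1$ then, for $H \ge 2$, the number of rational points of canonical height at most $H$ whose denominator is a perfect power is $O_d(H^{(r-1)/2}(\log H)^A)$.
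\end{cor}

We do not prove finiteness when $W_1=1$, which would follow from the $abc$ conjecture \cite{ERS} or the Frey--Mazur conjecture \cite{Bil, Rey2}. Nor do we remove the logarithms from Theorem \ref{twists} for every $w$.

\subsection{Uniformity}
Reynolds \cite{Rey} also restricted the exponent when $W_1$ is even and $P$ has non-singular reduction at every prime greater than $3$. If moreover $3 \mid W_1$, he showed that $W_m$ can be an $l$th power only for $l \mid \ord_2(W_1)$. The next theorem applies to every $d$ and every $P$.

\begin{thm} \label{uniform}
If $m$ is divisible by $3$ or by $4$ then $W_m$ is not a perfect power. If $m$ is even and $W_m$ is an $l$th power with $l$ odd, then $3 \mid W_2$ and $3 \nmid W_1$.
\end{thm}

\begin{cor} \label{23}
Suppose that $(W_m)$ contains an $l$th power.
\begin{enumerate}[\upshape (i)]
\item If $3 \mid W_1$ then $l \mid \ord_3(W_1)$.
\item If $2 \mid W_1$ then $l \mid \ord_2(W_1)$ or $l \mid \ord_2(W_1)+1$. The first alternative holds if $6 \mid W_1$ and $l$ is odd.
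\end{enumerate}
\end{cor}

So there are no perfect powers whenever $\ord_3(W_1)=1$. Examples are given by $(17/21,37/21)$ for $d=6$ and $(2/3,7/3)$ for $d=13$.

\section{Properties of the sequences}

We begin with the known divisibility properties, and then describe multiplication on $C$ in a way which does not involve $d$.

\begin{lem} \label{div}
Let $m,n \ge 1$.
\begin{enumerate}[\upshape (i)]
\item If a prime $p$ divides $W_n$ then $\ord_p(W_{mn})=\ord_p(W_n)+\ord_p(m)$.
\item $\gcd(W_m,W_n)=W_{\gcd(m,n)}$.
\item If $m>1$ then some prime divides $W_m$ and no earlier term.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are equation (10) and Proposition 3.3 of \cite{EPS}. Part (iii) is the main theorem of \cite{EIS}.
\end{proof}

\begin{lem} \label{ratio}
Suppose that $W_m$ is an $l$th power, that $n \mid m$, and that every prime factor of $m/n$ divides $W_n$. Then $W_{kn}/(kW_n)$ is the $l$th power of an integer for every positive divisor $k$ of $m/n$.
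\end{lem}

\begin{proof}
By Lemma \ref{div}(i) the quotient is a unit at the primes dividing $W_n$. Any other prime $p$ dividing $W_{kn}$ does not divide $m/n$, so $p \nmid k$ and $\ord_p(W_{kn})=\ord_p(W_m)$.
\end{proof}

\begin{lem} \label{unique}
Given $w$ and a non-zero $R \in C(\Q)$, there is at most one pair $(P,n)$ with $P \in C(\Q)$, $n \ge 1$, $nP=R$ and $W(P)=w$.
\end{lem}

\begin{proof}
Since $C(\Q)$ is free of finite rank, all such $P$ are positive multiples of a single point. By Lemma \ref{div}(iii), distinct positive multiples have distinct denominators.
\end{proof}

\begin{lem} \label{forms}
For each $k \ge 2$ there are forms $F_k,G_k,\Psi_k \in \Z[U,V]$, of degrees $k^2$, $k^2$ and $k^2-1$, and an integer $\Delta_k \ne 0$, all independent of $d$, with the following properties. The form $\Psi_k$ is separable and coprime to $\Psi_k(F_k,G_k)$. If $R=(U/W,V/W)$ and $kR=(U'/W',V'/W')$ in lowest terms, then
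\[
eU'=F_k(U,V), \qquad eV'=G_k(U,V), \qquad eW'=W\Psi_k(U,V)
\]
for some divisor $e$ of $\Delta_k$, of either sign.
\end{lem}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. The automorphism $(u,v) \mapsto (\omega u,\omega v)$ of $u^3+v^3=1$ fixes the identity, so it commutes with $[k]$. Its field of invariant functions is generated by $u/v$. Hence the coordinates of $[k](u,v)$, divided by $v$, lie in $\Q(u/v)$. This gives
\[
[k](u,v)=\left( \frac{F_k(u,v)}{\Psi_k(u,v)}, \frac{G_k(u,v)}{\Psi_k(u,v)} \right)
\]
for integral forms with no common factor and $\deg F_k=\deg G_k=\deg \Psi_k+1$. Scaling $u$ and $v$ by $d^{1/3}$ shows that the same formula holds on $C$.

We have $F_k^3+G_k^3=(U^3+V^3)\Psi_k^3$. So $F_k$ and $G_k$ are coprime, and their degree is $\deg [k]=k^2$. The form $W\Psi_k$ cuts out the pull-back of the divisor $W=0$ under the unramified map $[k]$. This pull-back is reduced, so $\Psi_k$ is separable and coprime to $U^3+V^3$. The map $[F_k,G_k]$ sends the roots of $\Psi_k$ to roots of $U^3+V^3$, and therefore $\Psi_k(F_k,G_k)$ does not vanish at them. Finally, $\gcd(F_k(U,V),G_k(U,V))$ divides the resultant $\Delta_k$ of $F_k$ and $G_k$.
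\end{proof}

For $k=2$ and $3$ we need the exact cancellation. Given $R=(U/W,V/W)$, put
\begin{equation} \label{notation}
\alpha=U^3, \quad \beta=V^3, \quad \Phi=\alpha^2+\alpha\beta+\beta^2, \quad
e=\begin{cases} 3 & \text{if } U \equiv V \bmod 3, \\ 1 & \text{otherwise.} \end{cases}
\end{equation}
The integers $U$, $V$, $\alpha+\beta$ and $\Phi$ are pairwise coprime, and $W \mid \alpha+\beta$. If $e=3$ then $\alpha \equiv \beta \bmod 9$. In both cases $\ord_3(\Phi)=\ord_3(e)$.

\begin{lem} \label{small}
We have $W(2R)=W|\alpha-\beta|/e$ and $W(3R)=3W|UV|\Phi/e^2$. Up to a common sign, the numerators of $2R$ are $-V(2\alpha+\beta)/e$ and $U(\alpha+2\beta)/e$. They are incongruent modulo $3$.
\end{lem}

\begin{proof}
The group law gives
\[
2R=[-V(2\alpha+\beta),\, U(\alpha+2\beta),\, W(\alpha-\beta)], \qquad 3R=[U',\, V',\, 3UVW\Phi],
\]
where $U'=\alpha^3+6\alpha^2\beta+3\alpha\beta^2-\beta^3$ and $V'$ is obtained by exchanging $\alpha$ and $\beta$. As $d$ is cube-free, the factor to be cancelled is the greatest common divisor of the first two coordinates. For $2R$ this is $e$. For $3R$ it is $e^2$, because $U'+V'=9\alpha\beta(\alpha+\beta)$ and $U'^2-U'V'+V'^2=3\Phi^3$.

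If $e=1$ then the numerators of $2R$ differ by $\pm(U-V)^4 \not\equiv 0$ modulo $3$. If $e=3$ then $3 \mid W(2R)$, so they are non-zero and opposite modulo $3$.
\end{proof}

\section{The modular method}

Newforms have weight $2$ and trivial character, and $c_p$ denotes the $p$th coefficient.

\begin{prop} \label{levellow}
Let $E/\Q$ be an elliptic curve of conductor $N_E$ and minimal discriminant $\Delta$. Suppose that $l \ge 5$ and $E[l]$ is irreducible. Let $N_0$ be obtained from $N_E$ by removing the primes $p \,\|\, N_E$ with $l \mid \ord_p(\Delta)$. Then there are a newform of level $N_0$ and a prime $\mathcal{L} \mid l$ of its coefficient field such that, for primes $p \nmid lN_0$,
\[
c_p \equiv \begin{cases} a_p(E) \bmod \mathcal{L} & \text{if } p \nmid N_E, \\ \pm(p+1) \bmod \mathcal{L} & \text{if } p \mid N_E. \end{cases}
\]
If the newform is rational then this holds for all $p \nmid N_0$.

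The module $E[l]$ is irreducible if $l>163$. It is also irreducible if $l \ge 7$ and $E$ has a rational point of order $2$ and a prime of multiplicative reduction.
\end{prop}

\begin{proof}
This combines modularity \cite{Wil, BCDT}, level lowering \cite{Rib}, the refinement in \cite{KO}, and the classification of rational isogenies \cite{Maz}. See Chapter 15 of \cite{Coh}.
\end{proof}

\subsection{A Frey curve for points on $C$}
To $Q=(U/W,V/W)$ attach the curve used in \cite{DG, Kra},
\[
E_Q: Y^2=X^3+3UVX+V^3-U^3.
\]
It has discriminant $-432d^2W^6$, $c_4$-invariant $-144UV$ and $j$-invariant $6912u^3v^3/d^2$, where $Q=(u,v)$.

\begin{lem} \label{omega}
There are a constant $l_1(d)$ and, for each prime $p \nmid 6d$, a set $\Omega_p \subset C(\F_p)$ with $O_d(\sqrt{p}\log^2 p)$ elements, such that the following holds. If $W(Q)$ is an $l$th power with $l>\max\{l_1(d),p\}$, then $Q$ reduces to a point of $\Omega_p$.
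\end{lem}

\begin{proof}
At a prime $p \nmid 6d$ the equation for $E_Q$ is minimal and semistable, and $l$ divides the valuation of its discriminant. So for $l>163$ Proposition \ref{levellow} gives a newform belonging to a finite set which depends only on $d$. For each irrational form in this set, fix a prime $p' \nmid 6d$ with $c_{p'} \notin \Z$. If that form occurs then either $l=p'$ or $l$ divides the non-zero norm of $c_{p'}-a$ for an integer $a$ with $|a| \le p'+1$. Hence the form is rational once $l>l_1(d)$.

Take $l_1(d) \ge 163$, so that $l>4\sqrt{p}$. If $p \mid W(Q)$ then $Q$ reduces to one of at most three points at infinity. Otherwise $a_p(E_Q)=c_p$, by the Hasse bound. Deuring's theorem and the standard bound for class numbers show that the elliptic curves over $\F_p$ with a given trace have $O(\sqrt{p}\log^2 p)$ distinct $j$-invariants (see Section 1 of \cite{Len}). Each value of $j=6912u^3(d-u^3)/d^2$ is taken by at most $18$ affine points of $C(\F_p)$.
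\end{proof}

\subsection{Some ternary equations}

\begin{thm} \label{ternary}
\begin{enumerate}[\upshape (i)]
\item For $l \ge 5$, neither $x^l+y^l=z^2$ nor $x^l+y^l=3z^2$ has a solution in non-zero pairwise coprime integers.
\item For odd $l$, the equation $x^3+y^3=z^l$ has no solution in non-zero coprime integers with $3 \nmid z$.
\item If $\eta$ is a unit of $\Z[\omega]$ then $x^3+y^3=\eta z^3$ has no solution in $\Z[\omega]$ with $xyz \ne 0$.
\item If $x^5+y^5=z^5$ with $x,y,z$ non-zero elements of a quadratic field, then $x/z$ is a root of unity.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is contained in Theorem 1.1 of \cite{BS}; the first equation is due to Darmon and Merel \cite{DM} and Poonen \cite{Poo}. Part (ii) is due to Euler for $l=3$, Bruin \cite{Bru} for $l=5$, Dahmen \cite{Dah} for $l=7,11,13$ and Kraus \cite{Kra} for $l \ge 17$. Part (iii) is Proposition 17.8.1 of \cite{IR}. For (iv), Gross and Rohrlich \cite[Theorem 5.1]{GR} show that $x+y=z$, which forces $x^2+xy+y^2=0$.
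\end{proof}

\section{Rational points on cyclic covers}

Small exponents will be handled by the following consequence of Faltings' theorem.

\begin{thm}[{Darmon and Granville \cite[Theorem 1]{DG}}] \label{dg}
Let $F \in \Q[x,y]$ be a separable form. Suppose that $\deg F \ge 5$ and $n \ge 2$, or that $\deg F=3$ and $n \ge 4$. Then $F(x,y)=z^n$ has finitely many integer solutions with $\gcd(x,y)=1$.
\end{thm}

For fixed $l$, Bhakta \cite{Bha} counted denominators using the uniform Mordell theorem of Dimitrov, Gao and Habegger. We let $l$ vary, and so we need the explicit dependence on the genus in a recent preprint.

\begin{thm}[{Yu, Yuan and Zhou \cite[Theorem 1.3]{YYZ}}] \label{yyz}
Let $Y/\Q$ be a smooth projective geometrically connected curve of genus $g \ge 2$, with Jacobian $J$. Then
\[
\#Y(\Q) \le 10^{13}g^8\left(1+\frac{3\log g}{g}\right)^{\rank J(\Q)}.
\]
\end{thm}

\begin{prop} \label{count}
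Let $f \in \Q(T)$ have $n \ge 3$ distinct zeros and poles in $\mathbb{P}^1(\bar{\Q})$. For every sufficiently large $l$, there are at most $l^{48}$ numbers $T \in \Q$ for which $f(T)$ is the $l$th power of a non-zero rational number.
\end{prop}

\begin{proof}
Let $B$ be the set of zeros and poles, and let $Y$ be the smooth projective model of $y^l=f(T)$. For large $l$ the cover is totally ramified above $B$, so $Y$ has genus $g=(n-2)(l-1)/2$. We shall show that $\rank J(\Q) \le 13g$. Theorem \ref{yyz} then gives $\#Y(\Q) \le 10^{13}g^{47} \le l^{48}$.

We use the $(1-\zeta)$-descent, which goes back to Faddeev for Fermat curves; see \cite{PS} for general cyclic covers. Let $\zeta$ be a primitive $l$th root of unity, $L=\Q(\zeta)$ and $\lambda=1-\zeta$. The ring $\Z[\zeta]$ acts on $J$ over $L$, and $\gal(L/\Q)$ acts semilinearly on the $L$-vector space $J(L) \otimes \Q$. By Galois descent,
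\[
\rank J(\Q)=\dim_L (J(L) \otimes \Q) \le \dim_{\F_l} J(L)/\lambda J(L).
\]
There is a finite set $S_0$ of primes, depending only on $f$, such that $\Q(B)$ is unramified outside $S_0$ and $Y$ has good reduction outside $S_0 \cup \{l\}$. Let $S=S_0 \cup \{l,\infty\}$, and let $\Gamma$ be the Galois group of the maximal extension of $L$ unramified outside $S$. Write $h^i(\cdot)=\dim_{\F_l}H^i(\Gamma,\cdot)$. The Kummer sequence gives $\rank J(\Q) \le h^1(J[\lambda])$.

Identify $B$ with its preimage in $Y$. Let $M=\F_l^B$, and let $M_0$ be the submodule of degree zero. Taking divisor classes defines a map $M_0 \to J[\lambda]$. A function with divisor supported on $B$ is an eigenfunction for $\zeta$, so it is a power of $y$ times a function of $T$. The kernel is therefore the line spanned by the divisor of $y$. Since $\dim J[\lambda]=2g/(l-1)=n-2$, we obtain exact sequences
\[
0 \to \F_l \to M_0 \to J[\lambda] \to 0, \qquad 0 \to M_0 \to M \to \F_l \to 0.
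\]
Tate's Euler characteristic formula gives $1+h^2(\F_l) \le h^1(\F_l)$. Hence
\[
h^1(J[\lambda]) \le h^1(M)+1+h^2(\F_l) \le h^1(M \oplus \F_l).
\]

The permutation module $M \oplus \F_l$ corresponds to a list of fields $L'$, each equal to $L$ or to $L(b)$ with $b \in B$. Their degrees $\kappa=[L':\Q]$ add up to $(n+1)(l-1) \le 8g$. By Shapiro's lemma and Kummer theory, $L'$ contributes at most $s+\log h/\log l$ to $h^1(M \oplus \F_l)$, where $s$ is its number of places above $S$ and $h$ is its class number.

There are $\kappa/2$ infinite places and at most $n$ places above $l$. A place above $p \in S_0$ has residue degree at least $\log l/\log p$. So $s=(1/2+o(1))\kappa$ as $l \to \infty$. The discriminant of $L'$ has absolute value at most $(cl)^{\kappa}$, with $c$ depending only on $f$. The number of ideals of norm at most $x$ is at most $x^2\zeta_{L'}(2) \le 2^{\kappa}x^2$, so Minkowski's bound gives $h \le (2cl)^{\kappa}$. Thus $L'$ contributes at most $(3/2+o(1))\kappa$, and $\rank J(\Q) \le (12+o(1))g$.
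\end{proof}

\begin{cor} \label{fixedl}
The number of points of $C(\Q)$ whose denominator is an $l$th power is $O_d(l^{48})$.
\end{cor}

\begin{proof}
Such a point gives $(U+V)(U^2-UV+V^2)=dz^{3l}$. By Theorem \ref{dg} we may assume that $l$ is large. The two factors have no common prime divisor other than $3$, and $9$ does not divide the second. So each is an $l$th power times an element of a finite set of rationals which depends only on $d$. The same is then true of $(T+1)^2/(T^2-T+1)$, where $T=U/V$. Since $T$ determines the point, the result follows from Proposition \ref{count}.
\end{proof}

\section{Proof of Theorem \ref{twists}}

Reynolds \cite{Rey, Rey2} observed that, if $W_m$ is an $l$th power with $l$ large, then a prime dividing an early term $W_n$ with $n \mid m$ must divide $m$ to a high power. We use this to give $m$ many divisors. Each divisor produces a rational point on one of a few curves which do not depend on $d$, and Proposition \ref{count} limits the number of those points.

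Fix a prime $q \mid w$. Let $\mathcal{Y}_l$ be the set of pairs $(d,R)$, with $d$ arbitrary and $R \in C(\Q)$ non-zero, for which both
\[
\frac{W(qR)}{qW(R)} \quad \text{and} \quad \frac{W(q^2R)}{qW(qR)}
\]
are $l$th powers.

\begin{lem} \label{Y}
There is a constant $l_0=l_0(q)>2^{50}$ such that $\#\mathcal{Y}_l \le l^{49}$ for all $l \ge l_0$.
\end{lem}

\begin{proof}
The quotient $f=\Psi_q(F_q,G_q)/\Psi_q^{q^2}$ is homogeneous of degree zero, so it is a rational function of $T=U/V$. By Lemma \ref{forms} it has $q^2-1 \ge 3$ distinct poles. Let $(d,R) \in \mathcal{Y}_l$, and let $e_1,e_2$ be the divisors of $\Delta_q$ attached by that lemma to $R$ and $qR$. Then
\[
\Psi_q(U,V)=e_1qz_1^l, \qquad \Psi_q(F_q(U,V),G_q(U,V))=e_1^{q^2-1}e_2qz_2^l
\]
with $z_1z_2 \ne 0$. So $e_1e_2^{-1}q^{q^2-1}f(T)$ is a non-zero $l$th power. The number of choices for $(e_1,e_2)$ depends only on $q$, and $T$ determines $(d,R)$ because $d$ is positive and cube-free. Now apply Proposition \ref{count}.
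\end{proof}

\begin{lem} \label{many}
Suppose that $W_1=w$ and that $W_m$ is an $l$th power with $l \ge l_0$. If $n_0 \mid m$ and $W_{n_0}$ has at least $50$ distinct prime factors, then $l<2\log_2 W_{n_0}+4$.
\end{lem}

\begin{proof}
Suppose not. For every prime $p \mid W_{n_0}$, including $p=q$, Lemma \ref{div}(i) gives
\[
\ord_p(m/n_0) \ge l-\ord_p(W_{n_0}) \ge l/2+2.
\]
Choose distinct primes $p_1,\ldots,p_{50}$ dividing $W_{n_0}$. For integers $0 \le a_i \le l/2$ put
\[
n=m/(q^2p_1^{a_1}\cdots p_{50}^{a_{50}}).
\]
This is a multiple of $n_0$, so every prime factor of $m/n$ divides $W_n$. Lemma \ref{ratio}, applied to $n$ and to $qn$ with $k=q$, shows that $(d,nP) \in \mathcal{Y}_l$. Hence $\#\mathcal{Y}_l \ge (l/2)^{50}>l^{49}$, contrary to Lemma \ref{Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twists}]
Let $W_1=w$, let $W_m$ be an $l$th power, and put $l_2=l_0+\ord_q(w)+49$.

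Suppose first that $l \ge l_2$. Then $n_0=q^{49}$ divides $m$, by Lemma \ref{div}(i). Each of $W_1,W_q,\ldots,W_{q^{49}}$ has a prime factor dividing no earlier term, so $W_{n_0}$ has at least $50$ distinct prime factors. If $P=(U/w,V/w)$ then $U^2-UV+V^2 \le dw^3$ and $W_{n_0} \le w|\Psi_{n_0}(U,V)|$. So $\log W_{n_0}=O_w(\log d)$, and Lemma \ref{many} proves (i).

Still with $l \ge l_2$, Lemma \ref{ratio} shows that $(d,(m/q^2)P) \in \mathcal{Y}_l$. This pair determines $(d,P,m)$, by Lemma \ref{unique}. So $l$ accounts for at most $l^{49}$ triples.

Now let $l<l_2$ be non-exceptional. Choose a prime $p$ with $l \nmid \ord_p(w)$, taking $p$ odd if possible. Then $p \mid m$. If $p=2$ and $l \le 3$ then $4 \mid m$, since otherwise $2w$ would be an $l$th power. Put $k=4$ in this case and $k=p$ in all others. Write $(m/k)P=(U/W,V/W)$. Lemmas \ref{ratio} and \ref{forms} give
\[
\Psi_k(U,V)=ekz^l, \qquad e \mid \Delta_k.
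\]
Either $\deg \Psi_k \ge 8$, or $\deg \Psi_k=3$ and $l \ge 5$. By Theorem \ref{dg} and Lemma \ref{unique}, this $l$ accounts for finitely many triples, even with $d$ unrestricted.

Summing over $l \le c(w)\log D$ proves (ii). For (iii) it is enough to bound $l$ in terms of $w$. If $w$ has $50$ distinct prime factors, use Lemma \ref{many} with $n_0=1$. If $\gcd(w,6)>1$, use Corollary \ref{23}, which is proved independently in Section \ref{last}.
\end{proof}

\section{Proof of Theorem \ref{sparse}}

Traces of a Frey curve were used in \cite{BMS} to impose congruences on the index of a Fibonacci power. We feed the congruences from Lemma \ref{omega} into Gallagher's larger sieve \cite{Gal}. This requires many primes $p$ modulo which the order of $P$ has a prime factor well above $\sqrt{p}$. Complex multiplication provides them. The next proof combines Goldfeld's argument for shifted primes \cite{Gol} with a count used by Gupta and Murty \cite{GM}.

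\begin{lem} \label{orders}
Let $\mathcal{R}(z)$ be the set of primes which divide the order of $P$ in $C(\F_p)$ for some $p \le z$ with $p \nmid 6d$. There is an absolute constant $\delta>0$ such that $\#\mathcal{R}(z) \gg_P z^{1/2+\delta}/\log z$ for all large $z$.
\end{lem}

\begin{proof}
We work in $\Z[\omega]$, with norm $\Nm$, Euler function $\varphi$ and von Mangoldt function $\Lambda$. Let $h(\fa)$ be the ray class number modulo $\fa$. Let $\Pi(\fa)$ count the prime ideals of norm at most $z$ which have a generator congruent to $1$ modulo $\fa$. The Bombieri--Vinogradov theorem \cite{Hux} and the Brun--Titchmarsh inequality \cite{HL} for this field give
\begin{equation} \label{BV}
\sum_{\Nm\fa \le z^{1/2-\varepsilon}} \left| \Pi(\fa)-\frac{\Li(z)}{h(\fa)} \right| \ll_{\varepsilon} \frac{z}{\log^2 z}
\end{equation}
for $\varepsilon>0$, and
\begin{equation} \label{BT}
\Pi(\fa) \le \frac{c_0z}{h(\fa)\log z} \qquad (\Nm\fa \le z^{2/3}),
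\end{equation}
where $c_0 \ge 1$ is absolute. Put $\delta=1/(8c_0)$.

The curve $C$ has complex multiplication by $\Z[\omega]$. Let $M$ be a positive integer divisible by $6d$ and by the conductor of its Hecke character. Consider the elements $\pi \equiv 1 \bmod M$ whose norm is a prime $p \le z$. For each of them $[\pi]$ reduces modulo $\pi$ to the Frobenius map (see Chapter II of \cite{Sil2}). So $\pi-1$ kills $P$ modulo $\pi$. With $Z=z/h(M)$, the prime ideal theorem for ray classes gives
\begin{equation} \label{cheb}
\sum_{\pi} \; \sum_{\fq \mid (\pi-1)/M} \Lambda(\fq)=\sum_{\pi}\log \Nm\left(\frac{\pi-1}{M}\right)=(1+o(1))Z.
\end{equation}

A given $\fq$ occurs for at most $\Pi(M\fq)$ values of $\pi$. Note that $h(M\fq) \ge h(M)\varphi(\fq)$ and $\sum_{\Nm\fq \le y}\Lambda(\fq)/\varphi(\fq)=\log y+O(1)$. By (\ref{BV}), the terms of (\ref{cheb}) with $\Nm\fq \le z^{1/2-\delta}$ contribute at most $(1/2+o(1))Z$. By (\ref{BT}), those with $z^{1/2-\delta}<\Nm\fq \le z^{1/2+\delta}$ contribute at most $(2c_0\delta+o(1))Z=(1/4+o(1))Z$. Counting the multiples of $\fq$ shows that every $\fq$ occurs $O(z/\Nm\fq)$ times. So the remaining terms in which $\Nm\fq$ is not prime contribute $o(z)$.

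Next discard those $\pi$ modulo which $P$ is killed by a non-zero $\gamma \in \Z[\omega]$ with $\Nm\gamma \le 4z^{1/2-\delta}$. The point $\gamma P$ is non-zero and has canonical height $\Nm(\gamma)\hat{h}(P)$, so it reduces to the identity modulo $O_P(\Nm\gamma)$ primes. Thus $O_P(z^{1-2\delta})$ values of $\pi$ are discarded, and they too contribute $o(z)$.

The surviving terms contribute at least $Z/5$ when $z$ is large. In each of them $\fq=(\rho)$ has prime norm $r>z^{1/2+\delta}$, and $\gamma=(\pi-1)/\rho$ has norm at most $4z^{1/2-\delta}$. Modulo $\pi$, the point $\gamma P$ is therefore non-zero and killed by $\rho$, so it has order $r$. Hence $r \in \mathcal{R}(z)$. Each such $r$ contributes $O(z^{1/2-\delta}\log z)$ to (\ref{cheb}), and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
We may assume that $N$ is large in terms of $P$. Put $z=(\log N)^{2/\delta}$. By Corollary \ref{fixedl}, the exponents $l \le z$ account for $O_d(z^{49})$ points. Let $\mathcal{M}$ be the set of $m \in \{1,\ldots,N\}$ for which $Q+mP$ is non-zero and its denominator is an $l$th power with $l>z$. Put $s=\#\mathcal{M}$.

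Let $r \in \mathcal{R}(z)$ divide the order of $P$ modulo $p \le z$. The reduction of $Q+mP$ modulo $p$ determines $m$ modulo $r$. By Lemma \ref{omega}, $\mathcal{M}$ meets at most $\nu$ residue classes modulo $r$, where $\nu=O_d(\sqrt{z}\log^2 z)$ does not depend on $r$ or $Q$. So at least $s^2/\nu-s$ ordered pairs of distinct elements of $\mathcal{M}$ are congruent modulo $r$. On the other hand, the difference of such a pair has at most $\log_2 N$ prime factors. Summing over $r$ gives
\[
\#\mathcal{R}(z)\,(s^2/\nu-s) \le s^2\log_2 N.
\]
Since $z^{\delta}=(\log N)^2$, Lemma \ref{orders} shows that $\#\mathcal{R}(z) \ge 2\nu\log_2 N$. Hence $s \le 2\nu$, and the theorem holds with $A=98/\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{group}]
With respect to a basis of $C(\Q)$, a point of height at most $H$ has coordinates $O(\sqrt{H})$. Fix all but one of them and apply Theorem \ref{sparse}.
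\end{proof}

\section{Proof of Theorem \ref{uniform}} \label{last}

Assume throughout that $W_m$ is an $l$th power. In each case below we choose a multiple $R=(U/W,V/W)$ of $P$ and use the notation (\ref{notation}). We also put $t=\alpha/\beta$, a rational cube different from $0$ and $\pm 1$. The Mordell--Weil groups over $\Q$ which are quoted can be found in the tables of \cite{Cre}.

\subsection{Indices divisible by $3$}
Let $R=(m/3)P$. By Lemma \ref{small} and coprimality, one of the following holds:
\begin{enumerate}[(a)]
\item $e=3$, and $|UV|$ and $\Phi/3$ are $l$th powers;
\item $e=1$, $3 \nmid UV$, and $|UV|$ and $\Phi$ are $l$th powers;
\item $e=1$, $3 \mid UV$, and $3|UV|$ and $\Phi$ are $l$th powers.
\end{enumerate}
In (b) and (c) the factors of $\Phi=(\alpha-\omega\beta)(\alpha-\omega^2\beta)$ are coprime in $\Z[\omega]$, so each is a unit times an $l$th power.

Suppose that $l=2$. For some $\kappa \in \{\pm 1,\pm 3\}$ there is a rational point with $x=\kappa t$ on
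\[
y^2=x(x^2+\kappa x+\kappa^2).
\]
These four curves have conductors $24$, $48$, $72$ and $144$ in some order, and all have rank $0$. By the Nagell--Lutz theorem, $\kappa t \in \Z$ and $y^2 \mid 3\kappa^6$. As $t$ is a cube, it is an integer, and $t^2+t+1$ is a power of $3$. But $9 \nmid t^2+t+1$, so $t \in \{0,\pm 1,-2\}$, which is impossible.

Suppose that $l=3$. In case (a) write $\Phi=3z^3$. Then $(12z/V^2,12(2t+1))$ lies on $y^2=x^3-432$, whose affine rational points are $(12,\pm 36)$. So $t \in \{1,-2\}$, which is impossible. In cases (b) and (c), the right-hand side of
\[
(\alpha+\omega^2\beta)^3-(\alpha+\beta)^3=3(\omega^2-1)\alpha\beta(\alpha-\omega\beta)
\]
is a unit times a non-zero cube. This contradicts Theorem \ref{ternary}(iii).

Suppose that $l \ge 5$. Cases (a) and (b) contradict Theorem \ref{ternary}(i), because
\[
\frac{\Phi}{3}-\alpha\beta=3\left(\frac{\alpha-\beta}{3}\right)^2 \quad \text{and} \quad \Phi+\alpha\beta=(\alpha+\beta)^2.
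\]
So we are in case (c). By symmetry we may take $3U=x^l$.

If $l=5$ then every unit of $\Z[\omega]$ is a fifth power, so $\alpha-\omega\beta=\gamma^5$. With $\sqrt{-3}=\omega-\omega^2$ we have
\[
(\omega\gamma)^5-(\omega^2\bar{\gamma})^5=-\sqrt{-3}\,\alpha=\left(x^3/\sqrt{-3}\right)^5.
\]
Since $\sqrt{-3}$ divides $x^3/\sqrt{-3}$ but not $\gamma$, this contradicts Theorem \ref{ternary}(iv).

For $l \ge 7$ we use two Frey curves together, in the manner of \cite{BMS2}. Let $(s,B)$ be either $(\alpha+\beta,\alpha\beta)$ or $(\alpha-\beta,-3\alpha\beta)$. Then $\Phi+B=s^2$ and $\gcd(s,B)=1$. Following \cite{BS}, put
\[
E: Y^2=X^3+2sX^2+BX,
\]
with discriminant $64B^2\Phi$. This equation is minimal and semistable at every odd prime. The valuation of the discriminant is divisible by $l$ at the primes greater than $3$. At $3$ it is congruent to $-6$ or $-4$ modulo $l$, and the reduction is multiplicative. So Proposition \ref{levellow} applies, and the odd part of $N_0$ is $3$.

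If $UV$ is even then $2^7 \mid B$. Choose the sign with $\pm s \equiv 1 \bmod 4$. The twist of $E$ by $\pm 2$ is
\[
Y^2+XY=X^3+\frac{\pm s-1}{4}X^2+\frac{B}{64}X,
\]
which is semistable at $2$. For this curve $N_0 \mid 6$, and there is no newform of such a level.

If $UV$ is odd then $s$ is even, so one of $B$ and $\Phi$ is $-1$ modulo $4$. If it is $\Phi$, replace $B$ by $\Phi$ in the equation for $E$; the new curve is $2$-isogenous to the twist of $E$ by $-2$. Tate's algorithm now gives type III at $2$ and conductor exponent $5$, so $N_0=96$. The two newforms of level $96$ are rational. They belong to the curves $Y^2=X(X \mp 1)(X \pm 2)$ and have $|c_7|=4$. If $7 \mid UV$ then $E$ has multiplicative reduction at $7$, so $4 \equiv \pm 8 \bmod l$. Otherwise the cubes $\alpha$ and $\beta$ are $\pm 1$ modulo $7$, and we can choose $(s,B)$ with $7 \mid s$. Then $E$ has good reduction at $7$ with $j=1728$, so $a_7(E)=0$ and $l \mid 4$. Both conclusions are false for $l \ge 7$. Hence $3 \nmid m$.

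\subsection{Even indices and odd exponents}
Let $m$ be even and $R=(m/2)P$. No odd prime divides both $W$ and $\alpha-\beta$, and if $W$ is even then $\ord_2(\alpha-\beta)=1$. So Lemma \ref{small} shows, for any $l$, that
\begin{equation} \label{even}
\text{if } e=1 \text{ then } |U^3-V^3|=cz^l \text{ with } c \in \{1,2\} \text{ and } 3 \nmid z.
\end{equation}

Suppose that $l$ is odd and $e=1$. Theorem \ref{ternary}(ii) rules out $c=1$. Let $c=2$. Then $l \ne 3$, because $(1,1)$ is the only affine rational point on $u^3+v^3=2$. For $l \ge 5$, factorizing gives $U-V=2a^l$ and $U^2+UV+V^2=b^l$ with $a,b$ coprime. Then
\[
b^l-a^{2l}=3\left(\frac{U+V}{2}\right)^2,
\]
contrary to Theorem \ref{ternary}(i).

So for odd $l$ we have $e=3$. By Lemma \ref{small}, $R$ is not twice a rational point, and so $4 \nmid m$. Also $3 \nmid W_{m/2}$ and $3 \mid W_m$. Thus $3 \nmid W_1$. As $\gcd(W_3,W_m)=W_1$, we get $3 \nmid W_3$. Applying Lemma \ref{small} to $P$ shows that its numerators are congruent modulo $3$, and hence that $3 \mid W_2$.

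\subsection{Squares with index divisible by $4$}
Let $l=2$ and $R=(m/4)P$. By Lemma \ref{small}, (\ref{even}) applies to $2R$. It gives $\Theta(\alpha,\beta)=\pm e^3cz^2$, where
\begin{align*}
\Theta(\alpha,\beta)&=\alpha(\alpha+2\beta)^3+\beta(2\alpha+\beta)^3 \\
&=\alpha^4+14\alpha^3\beta+24\alpha^2\beta^2+14\alpha\beta^3+\beta^4 \\
&=(\alpha+\beta)^4+10\alpha\beta(\alpha+\beta)^2-2\alpha^2\beta^2.
\end{align*}

If $UV$ is odd then $\Theta(\alpha,\beta) \equiv -2 \bmod 8$. So $t$ gives a rational point on $y^2=\kappa\Theta(t,1)$ with $\kappa=-2$ or $6$. The quartic $\Theta$ has invariants $I=0$ and $J=18^3$. The Jacobians of these two curves are therefore $y^2=x^3+27$ and $y^2=x^3-1$, and each has exactly two rational points. The first quartic curve has two rational points with $t=-1$, and the second has two with $t=1$. So $t=\pm 1$, which is impossible.

If $UV$ is even then $\Theta(\alpha,\beta) \equiv 1 \bmod 8$. So $e=1$ and $\Theta(\alpha,\beta)=z^2$, with $z$ coprime to $6UV$. The field $K=\Q(\sqrt{3})$ has class number $1$ and fundamental unit $\epsilon=2+\sqrt{3}$. We have $\Theta(\alpha,\beta)=HH'$, where
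\[
H=(\alpha-\beta)^2+(9+3\sqrt{3})\alpha\beta
\]
and $H'$ is its conjugate. These are coprime, since $H-H'=6\sqrt{3}\alpha\beta$. The form $H'=\alpha^2+(7-3\sqrt{3})\alpha\beta+\beta^2$ is positive definite, so $H$ is totally positive. Hence $H$ is a square or $\epsilon$ times a square. Modulo $\sqrt{3}$ we have $H \equiv 1$ and $\epsilon \equiv -1$, so $H$ is a square.

Put $\theta=3+2\sqrt{3}=\epsilon\sqrt{3}$, $\xi=UV/(U-V)^2$ and $x_0=1+(3+\sqrt{3})\xi$. Then
\[
x_0^3+\theta x_0=(1+\sqrt{3})^2\left((1+3\xi)^2+(9+3\sqrt{3})\xi^3\right)=\frac{(1+\sqrt{3})^2H}{(U-V)^6}
\]
is a square in $K$. As $\xi$ is rational and non-zero, $x_0 \notin \{0,1,\theta\}$. The following lemma therefore completes the proof of Theorem \ref{uniform}.

\begin{lem}
Every affine $K$-rational point on $y^2=x^3+\theta x$ has $x \in \{0,1,\theta\}$.
\end{lem}

\begin{proof}
We use descent by $2$-isogeny (see Chapter X of \cite{Sil}). Let $b=\theta$ or $-4\theta$, and consider a $K$-rational point on $y^2=x(x^2+b)$ with $x \ne 0$. At every prime other than $\sqrt{3}$ the valuation of $b$ is $0$ or $4$, which forces the valuation of $x$ to be even. Adding $(0,0)$ replaces $x$ by $b/x$, so we may assume that $\ord_{\sqrt{3}}(x) \le 0$. Then $y^2=x^3(1+b/x^2)$ shows that $x$ is a square in the completion at $\sqrt{3}$. Hence $x$ is a square in $K$, or $-\epsilon$ times a square. But $-\epsilon$ is totally negative, whereas $b$ has negative norm and $x$ is positive at the real place where $b$ is. So $x$ is a square. Both descent maps thus have image of order $2$, and the rank is $0$.

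Modulo a prime above $11$ the curve has $12$ points. Neither $\theta$ nor $-\theta$ is a square, so $(0,0)$ is the only point of order $2$ and it is not divisible by $2$. The group therefore has order at most $6$. It consists of the identity, $(0,0)$, $(1,\pm(1+\sqrt{3}))$ and $(\theta,\pm\theta(1+\sqrt{3}))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{23}]
If $p \mid W_1$ then $l \mid \ord_p(W_1)+\ord_p(m)$, by Lemma \ref{div}(i). Theorem \ref{uniform} gives $\ord_3(m)=0$ and $\ord_2(m) \le 1$, with $\ord_2(m)=0$ if $3 \mid W_1$ and $l$ is odd.
\end{proof}

\end{document}
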